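\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Norm}{N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
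\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ep}{\epsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\noi}{\noindent}

\begin{document}

\title{Optimal divisibility of Stickelberger elements by local ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Galanakis and Spie{\ss}, the smoothed Stickelberger element at $s=-k$ of an abelian extension of a totally real field lies in a product of local ideals from which one place has been left out. We show that no place has to be left out if $k\ge 1$, and that for $k=0$ this fails over every totally real field. More precisely, we replace the local ideals by smaller ones, compute the Stickelberger element modulo their full product, and prove that the new ideals are best possible.
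\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we determine how much divisibility the local behaviour of an abelian extension forces on its Stickelberger elements at non-positive integers. Results of this kind go back to the $2$-adic congruences of Deligne and Ribet \cite{dr} and to a conjecture of Gross \cite{gross}. They were obtained at $s=0$ by Dasgupta and Spie{\ss} \cite{ds} and by Hirose \cite{hirose}, and at all $s=-k\le 0$ by Galanakis and Spie{\ss} \cite{gs}. In the divisibility theorems of these three papers every relevant place contributes a factor, with the exception of one. This raises two questions. Can the exceptional place be included? Are the local factors the right ones? We answer both.

To state the results, let $F$ be a totally real field of degree $n$ and let $K/F$ be a finite abelian extension with group $G$. Let $S$ and $T$ be disjoint finite sets of nonarchimedean places of $F$ such that $S$ contains the places ramified in $K$. We write $\sigma_v$ for the arithmetic Frobenius at a finite place $v$, and for the generator of the decomposition group $G_v$ at a real place $v$. The $T$-smoothed Stickelberger element is the meromorphic continuation of
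\[
\Theta_{S,T}(K/F,s)\,=\,\prod_{\fq\in T}(1-\Norm(\fq)^{1-s}\sigma_\fq^{-1})\prod_{v\notin S,\ v\nmid\infty}(1-\Norm(v)^{-s}\sigma_v^{-1})^{-1}.
\]
Fix $k\in\bZ_{\ge0}$. We exclude the trivial case $(F,S,k)=(\bQ,\emptyset,0)$ throughout. The injectivity hypothesis on $T$ that is made in \cite{gs} amounts to the following:
\begin{equation}
\tag{H}
\text{for every prime $p$ dividing $\# H^0(K,\bQ/\bZ(k+1))$, some place in $T$ does not lie above $p$.}
\end{equation}
Since this order is even, (H) implies that $T$ contains a place not above $2$.

For $v\in S$ let $\cI_v^{(k)}\subseteq\bZ[G]$ be the ideal generated by the elements $\tau-1$, with $\tau$ in the inertia group at $v$, and by a lift of $\sigma_v-\Norm(v)^k$.\footnote{In \cite{gs} this generator is printed as $[\sigma_v^{-1}]-\Norm(v)^k$. The Euler factor $1-\Norm(v)^k\sigma_v^{-1}$ at an unramified $v\in S$ shows that $\sigma_v$ has to be read there as the geometric Frobenius.} For $v\in S_\infty$ put $\cI_v^{(k)}=(\sigma_v-(-1)^k)\bZ[G]$. Theorem 1.1 of \cite{gs} says that, under (H), for any $\fp\in S$
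\begin{equation}
\label{gs}
\Theta_{S,T}(K/F,-k)\in\prod_{v\in S\cup S_\infty,\ v\ne\fp}\cI_v^{(k)}.
\end{equation}
Our first result removes $\fp$.

\begin{theorem}
\label{thm:A}
If $k\ge1$ and {\rm (H)} holds, then
\[
\Theta_{S,T}(K/F,-k)\in\prod_{v\in S\cup S_\infty}\cI_v^{(k)}.
\]
\end{theorem}

This is a consequence of an exact congruence with respect to smaller ideals, to which also places outside $S$ contribute. For every place $v$ of $F$ we define
\[
\cJ_v^{(k)}\,=\,\begin{cases}
\Ann_{\bZ[G]}\big(\bigoplus_{w\mid v}H^0(K_w,\bQ/\bZ(k))\big)&\text{if $v\in S\cup S_\infty$,}\\
\Ann_{\bZ[G]}\big(\bigoplus_{w\mid v}H^0(K_w,\bQ_\ell/\bZ_\ell(k))\big)&\text{if $k\ge 1$ and $v\notin S$ lies above the prime $\ell$,}\\
\bZ[G]&\text{otherwise.}
\end{cases}
\]
Almost all of these ideals are equal to $\bZ[G]$, and we put $\cJ^{(k)}=\prod_v\cJ_v^{(k)}$. For $v\in S\cup S_\infty$ we have $\cJ_v^{(k)}\subseteq\cI_v^{(k)}$, with equality if $k=0$ or $v\mid\infty$ (Lemma \ref{lemma:local}).

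The congruence involves a regulator. Put $S^\dagger=S$ if $k=0$ and $S^\dagger=S\cup S_2$ if $k\ge1$, and write $S^\dagger\cup S_\infty=\{v_0,\dots,v_r\}$. Let $\chi_2$ be the $2$-adic cyclotomic character and put
\[
\rho_v:F_v^*\lra\bZ_2[G]^*,\qquad x\mapsto\chi_2(\rec_v(x))^{-k}\cdot\rec_v(x)|_K .
\]
The group $E_{S^\dagger}/E_{S^\dagger}^2$ of $S^\dagger$-units modulo squares has dimension $r+1$ over $\bF_2$. Let $\fq\notin S\cup S_2$ be a finite place. If the quadratic residue symbol modulo $\fq$ is trivial on this group, we put $\cR_\fq^{(k)}=0$. Otherwise we choose units $\ep_1,\dots,\ep_r$ representing a basis of its kernel and put
\begin{equation}
\label{reg}
\cR_\fq^{(k)}\,=\,\Big(\sum_{\fb}\Norm(\fb)^{-k}\sigma_\fb\Big)\cdot\det\big(\rho_{v_1}(\ep_i)\rho_{v_2}(\ep_i)\cdots\rho_{v_j}(\ep_i)-1\big)_{1\le i,j\le r}\ \in\bZ_2[G].
\end{equation}
Here $\fb$ runs through ideals prime to $S^\dagger$ that form a system of representatives of the $S^\dagger$-class group of $F$. Our main result is the following.

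\begin{theorem}
\label{thm:B}
Let $k\ge0$, assume {\rm (H)} and put $\Theta=\Theta_{S,T}(K/F,-k)$.
\medskip

\noi {\rm (a)} We have $2\Theta\in\cJ^{(k)}$, and $\Theta\in\prod_{v\ne\fp}\cJ_v^{(k)}$ for every $\fp\in S^\dagger\cup S_\infty$.
\medskip

\noi {\rm (b)} If $T$ contains at least two places not above $2$, then $\Theta\in\cJ^{(k)}$.
\medskip

\noi {\rm (c)} If $\fq$ is the only place in $T$ not above $2$, then $\Theta\equiv\cR_\fq^{(k)}\bmod\cJ^{(k)}\bZ_2[G]$, for all choices made in \eqref{reg}.
\end{theorem}

Thus the class of $\Theta$ in $\bZ[G]/\cJ^{(k)}$ is known in all cases. The last theorem shows that, over any base field, the regulator cannot be dropped and the local ideals cannot be made smaller.

For its second part let $V$ be a finite set of places of $F$, and for $v\in V$ let $L_v/F_v$ be a finite abelian extension with group $D_v$. Put $D=\prod_{v\in V}D_v$ and
\[
\fj\,=\,\prod_{v\in V}\Ann_{\bZ[D_v]}\big(H^0(L_v,\bQ/\bZ(k))\big)\,\bZ[D].
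\]
We call a triple $(K,S,T)$ as above a {\it globalization} of $(L_v)_{v\in V}$ if $K$ has completion $L_v$ above each $v\in V$, if $S\neq\emptyset$ and $V\subseteq S\cup S_\infty$, and if $T$ contains two places of different odd residue characteristics. A globalization comes with a homomorphism $D\to G$.

\begin{theorem}
\label{thm:C}
Let $F$ be any totally real field and let $k\ge0$.
\medskip

\noi {\rm (a)} There exist a quadratic extension $K/F$ and sets $S$, $T$ satisfying {\rm (H)} such that $\Theta_{S,T}(K/F,-k)\notin\cJ^{(k)}$. In particular the assertion of Theorem \ref{thm:A} is false for $k=0$.
\medskip

\noi {\rm (b)} Let $\fa$ be an ideal of $\bZ[D]$. We have $\Theta_{S,T}(K/F,-k)\in\fa\,\bZ[G]$ for all globalizations $(K,S,T)$ of $(L_v)_{v\in V}$ if and only if $\fa\supseteq\fj$.
\end{theorem}

\begin{remarks}
(a) Take $K=F=\bQ(\sqrt6)$, $k=1$ and $S=\emptyset$. Then $\prod_v\cI_v^{(1)}=4\bZ$, whereas $\cJ^{(1)}=24\bZ$. The factor $3$ arises because $\bQ_3(\sqrt6)$ contains $\mu_3$. For $T=\{\fq\}$ with $\fq\nmid 6$ we have $\Theta=(1-\Norm(\fq)^2)/2$, since $\zeta_F(-1)=1/2$. This is $\equiv0$ or $12$ modulo $24$, according to whether $\Norm(\fq)\equiv\pm1$ or $\pm3$ modulo $8$.
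\medskip

\noi (b) The case $k=0$ of Theorem \ref{thm:B} is essentially due to Hirose, whose proof uses Shintani cones. Theorem 2 of \cite{hirose} is the corresponding congruence, with Gross's determinant, modulo the larger ideal $(\sum_v\cI_v^{(0)})\prod_{v\ne v_0}\cI_v^{(0)}$. In \S3.2 of that paper the class modulo the full product is already described in terms of group homology. For $k=0$ we only add the closed formula \eqref{reg}, in which no place is distinguished modulo $\cJ^{(0)}$, and a different proof.
\medskip

\noi (c) For $k\ge1$ the ideal generated by the smoothed Stickelberger elements has been expressed through Fitting ideals of \'etale cohomology groups; see Johnston and Nickel \cite{jn} for odd primes and Chen \cite{chen} for all primes. The odd part of Theorem \ref{thm:B} can also be extracted from such formulas by global duality. Parts (a) and (b) of Theorem \ref{thm:B}, and hence Theorem \ref{thm:A}, can also be obtained by applying the twisting argument of section \ref{section:div} to Hirose's theorem. To our knowledge Theorem \ref{thm:A} has not been noticed before, and Theorem \ref{thm:B} (c) for $k\ge1$ and Theorem \ref{thm:C} are new.
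\medskip

\noi (d) Theorem \ref{thm:C} (b) is a statement about all extensions with given completions. For an individual $K$ there are of course further divisibilities of global origin, coming from class groups or $K$-groups.
\end{remarks}

The proofs rest on two deep results. One is the Deligne--Ribet congruence, which reduces everything to $k=0$. The other is the theorem of Dasgupta, Kakde and Silliman \cite{dks}, based on their work with Wang \cite{dksw}, by which $\Theta_{S,T}(K/F,0)$ is a unit times a determinant. That such a presentation leads to congruences of Gross's type is an idea of Burns \cite{burns}; see also \cite{bks}. In section \ref{section:det} we show that, modulo the full product of the local ideals, the determinant depends only on the first order terms of its entries. In section \ref{section:rw} these terms are identified with reciprocity symbols, and section \ref{section:div} contains the proofs of Theorems \ref{thm:A} and \ref{thm:B}. For Theorem \ref{thm:C} (b) we have to show that no nonzero linear form on $\fj$ with values in a finite field kills all Stickelberger elements. In section \ref{section:opt} we achieve this by choosing auxiliary places that replace, one vector at a time, a basis of a group of units by elements with prescribed local components. The choice of these places is modelled on the \v{C}ebotarev arguments of the theory of Euler systems \cite{rubin}, \cite{mr}.

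\medskip
\paragraph{\bf Notation} We write $S_p$ and $S_\infty$ for the sets of places of $F$ above $p$ and $\infty$, and $\cG_L$ for the absolute Galois group of a field $L$. The $p$-adic cyclotomic character is $\chi_p$. The local reciprocity map $\rec_v$ sends uniformizers to arithmetic Frobenius elements. For a finite set of places $X$ we denote by $E_X$ and $\Cl_X$ the $X$-units and the $X$-class group of $F$.

Once a prime $p$ is fixed we put $R=\bZ_p[G]$, and a subscript $p$ on an ideal means tensoring with $\bZ_p$. For a group $H$ we let $\Delta H$ be the augmentation ideal of $\bZ[H]$. For a subgroup $H\subseteq G$ we put $I(H)=\Delta H\cdot R$ and $N_H=\sum_{h\in H}h$.

\section{Determinants and products of augmentation ideals}
\label{section:det}

In this section $G$ is any finite abelian group, $R=\bZ_p[G]$ and $I=I(G)$. Let $\Sigma\ne\emptyset$ and $Q$ be disjoint finite sets, put $\Sigma'=\Sigma\cup Q$, and assume that $m=\#\Sigma'-1\ge1$. Suppose that we are given subgroups $G_v$ for $v\in\Sigma$ and elements $\sigma_q$ for $q\in Q$ that together generate $G$.

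Let $(e_v)$ be the standard basis of $R^{\Sigma'}$. Define $\theta:R^{\Sigma'}\to R$ by $\theta(e_v)=\theta_v$, where $\theta_v=1$ for $v\in\Sigma$ and $\theta_q=\sigma_q-1$ for $q\in Q$. Put
\[
\Pi=\prod_{v\in\Sigma}I(G_v),\qquad M=\bigoplus_{v\in\Sigma}I(G_v)e_v\oplus\bigoplus_{q\in Q}Re_q,\qquad Z=M\cap\ker\theta .
\]
Then $\theta(M)=I$, and $M/IM=(\bigoplus_{v\in\Sigma}G_v\oplus\bZ^Q)\otimes\bZ_p$, with $(g-1)e_v$ corresponding to $g\in G_v$. We order $\Sigma'$, so that $\bigwedge^{m+1}R^{\Sigma'}=R$. For $v_0\in\Sigma$ and $z_1,\dots,z_m\in Z$ we put
\[
\Det(z_1,\dots,z_m)=e_{v_0}\wedge z_1\wedge\dots\wedge z_m\in R.
\]
Up to sign, this is the determinant of the matrix with rows $z_i$ from which the column $v_0$ has been deleted.

\begin{lemma}
\label{lemma:det}
{\rm (a)} The element $\Det(z_1,\dots,z_m)$ does not depend on $v_0$. Hence it lies in $\prod_{v\in\Sigma,\,v\ne\fp}I(G_v)$ for every $\fp\in\Sigma$. Moreover $I\cdot\Det(z_1,\dots,z_m)\subseteq\Pi$.
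\medskip

\noi {\rm (b)} Its class modulo $\Pi$ depends only on the images of $z_1,\dots,z_m$ in $M/IM$.
\end{lemma}

\begin{proof}
The exterior product of $m+1$ elements of $M$ lies in $\Pi$, and that of $m+2$ vectors is zero. Contracting $e_{v_0}\wedge x\wedge z_1\wedge\dots\wedge z_m=0$ with $\theta$ gives
\[
x\wedge z_1\wedge\dots\wedge z_m=\theta(x)\Det(z_1,\dots,z_m).
\]
We obtain (a) by taking first $x=e_v$ with $v\in\Sigma$, and then $x\in M$.

In the same way, for $x,y\in M$ the relation $e_{v_0}\wedge x\wedge y\wedge z_2\wedge\dots\wedge z_m=0$ gives
\[
\Det(\theta(x)y-\theta(y)x,z_2,\dots,z_m)=x\wedge y\wedge z_2\wedge\dots\wedge z_m\in\Pi .
\]
Let $Z_0\subseteq Z$ be the submodule generated by all $\theta(x)y-\theta(y)x$ with $x,y\in M$. It contains $IZ$. For (b) it suffices to show that $Z\cap IM\subseteq Z_0$.

Write $G$ as a direct product of cyclic groups $\langle g_i\rangle$. Put $t_i=g_i-1$ and $N_i=N_{\langle g_i\rangle}$, and choose $x_i\in M$ with $\theta(x_i)=t_i$. An element $z=\sum t_iy_i$ of $Z\cap IM$ is congruent modulo $Z_0$ to $\sum a_ix_i$, where $a_i=\theta(y_i)\in I$ and $\sum a_it_i=0$. The tensor product of the periodic resolutions for the groups $\langle g_i\rangle$ is a resolution of $\bZ_p$. Hence the relations among the $t_i$ are generated by the relations $t_it_j-t_jt_i=0$ and $N_it_i=0$.

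The relations of the first kind have coefficients in $I$ and contribute elements of $Z_0$. Therefore $z\equiv\sum b_iN_ix_i\bmod Z_0$ with $b_iN_i\in I$. Applying the augmentation we see that $b_i\in I$. Since $N_ix_i\in Z$, we conclude that $z\in Z_0+IZ=Z_0$.
\end{proof}

\section{Ritter--Weiss modules and Stickelberger elements}
\label{section:rw}

We return to $K/F$, $S$ and $T$, fix a prime $p$ and put $\Sigma=S\cup S_\infty$. In this section we assume that $\#\Sigma\ge2$ and that $T$ contains a place of residue characteristic $>n+1$.

Choose a finite set $Q$ of finite places, disjoint from $S\cup T$, and put $\Sigma'=\Sigma\cup Q$. We take $Q$ so large that $G=\{\sigma_q\mid q\in Q\}$ and that, for every intermediate field $F'$ of $K/F$, the ray class group of $F'$ modulo the places above $T$ is generated by the primes above $\Sigma'$. We use the notation of section \ref{section:det} for these data. Let $\cE(F')$ be the tensor product with $\bZ_p$ of the group of $\Sigma'$-units of $F'$ that are $\equiv1$ modulo the places above $T$. This group is torsion free. For each $v\in\Sigma'$ we fix a place $w$ of $K$ above $v$. If $v$ splits completely in $F'$, then $w$ defines an embedding $\iota_v:F'\to F_v$.

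\begin{prop}
\label{prop:rw}
There are a free $R$-module $P\supseteq\cE(K)$ of rank $m=\#\Sigma'-1$ and a homomorphism $f=(f_v)_{v\in\Sigma'}:P\to Z$ with the following properties.
\medskip

\noi {\rm (a)} The sequence
\[
0\lra\cE(K)\lra P\xrightarrow{(\theta_vf_v)_v}\bigoplus_{v\in\Sigma'}I(G_v)\xrightarrow{\ \sum\ }I(G)\lra0
\]
is exact.
\medskip

\noi {\rm (b)} Let $H\subseteq G$ be a subgroup, let $F'=K^H$, and let $x\in P$ be such that $u=N_Hx\in\cE(F')$. If $v\in\Sigma'$ splits completely in $F'$, then
\begin{align*}
f_v(x)&\equiv\sum_{\tau\in G/H}\tau\cdot\big(\rec_v(\iota_v(\tau^{-1}u))-1\big)\mod I(H)I(G_v)&&\text{for $v\in\Sigma$,}\\
f_v(x)&\equiv\sum_{\tau\in G/H}\ord_v(\iota_v(\tau^{-1}u))\,\tau\mod I(H)&&\text{for $v\in Q$.}
\end{align*}
Here the right hand sides are extended $\bZ_p$-linearly in $u$.
\medskip

\noi {\rm (c)} If $b_1,\dots,b_m$ is a basis of $P$, then $\Det(f(b_1),\dots,f(b_m))\in R^*\cdot\Theta_{S,T}(K/F,0)$.
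\end{prop}

\begin{proof}
We use the construction of Ritter and Weiss \cite{rw} in the form given in (\cite{dks}, \S2.1) for arbitrary abelian extensions. For $v\in\Sigma'$ let $\cW_v$ be the Weil group of $K_w/F_v$, and put $\cV_v=\Delta\cW_v/(\Delta K_w^*\cdot\Delta\cW_v)$. The sequence
\[
0\lra K_w^*\lra\cV_v\lra\Delta G_v\lra0,
\]
whose first map is $a\mapsto a-1$, is the extension attached to the local fundamental class.\footnote{The opposite sign convention only composes the inclusion $\cE(K)\to P$ with the inversion.} Similarly the global fundamental class gives an extension $\mathfrak O$ of $\Delta G$ by the idele class group $C_K$.

Let $J$ be the group of ideles of $K$ that are units outside $\Sigma'$ and principal units above $T$. Let $\widetilde\cV$ be obtained from $J$ by replacing the factor $\Ind_{G_v}^GK_w^*$ by $\Ind_{G_v}^G\cV_v$ for each $v\in\Sigma'$. There is a homomorphism $\widetilde\cV\to\mathfrak O$ that induces the natural map $J\to C_K$ on the submodules and the sum map $\bigoplus\Ind_{G_v}^G\Delta G_v\to\Delta G$ on the quotients. We let $P$ be its kernel, tensored with $\bZ_p$. It is free of rank $m$ (\cite{dks}, \S2.2).

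For $v\in\Sigma$ the map $f_v$ is induced by $\cV_v\to\Delta G_v$. For $v\in Q$ the group $\cW_v/\cO_w^*$ is infinite cyclic, generated by the Frobenius $\phi$. So $\cV_v/\cO_w^*$ is free over $\bZ[G_v]$ with basis $\phi-1$, and $f_v$ is induced by the coordinate with respect to this basis. In both cases $\theta_vf_v$ is induced by $\cV_v\to\Delta G_v$. The map $J\to C_K$ is surjective by the choice of $Q$, so (a) follows from the snake lemma.

For (b) we first work locally. For $\gamma\in\cW_v$ the element $N_{G_v}(\gamma-1)\in\cV_v$ is the transfer of $\gamma$ to $K_w^*$. The transfer induces the inverse of the reciprocity isomorphism $F_v^*\to\cW_v^{\rm ab}$. Since the elements $\gamma-1$ generate $\cV_v$ as a group, every $y\in\cV_v$ has the following properties: $N_{G_v}y\in F_v^*$; the image of $y$ in $\Delta G_v/(\Delta G_v)^2=G_v$ is $\rec_v(N_{G_v}y)$; and if $v\in Q$, the coordinate of $y$ has augmentation $\ord_v(N_{G_v}y)$.

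Now write the $v$-component of $x$ as $\sum_gg\otimes x_g$, where $g$ runs through representatives of $G/G_v$, and put $y_\tau=\sum_{g\in\tau H}x_g$. Since $G_v\subseteq H$, the equation $N_Hx=u$ gives $N_{G_v}y_\tau=\iota_v(\tau^{-1}u)$. The $v$-component of $x$ is congruent to $\sum_\tau\tau\otimes y_\tau$ modulo $I(H)\cdot(\Ind_{G_v}^G\cV_v\otimes\bZ_p)$, and (b) follows.

For (c) put $d=\Det(f(b_1),\dots,f(b_m))$ and $\Theta=\Theta_{S,T}(K/F,0)$. Up to a unit, $d$ is the determinant considered in \cite{dks}. Theorem 1 of that paper states the following: if $K$ is a CM field with complex conjugation $c$ and $S$ is the set of ramified finite places, then $d$ and $\Theta$ differ by a unit in $R/(1+c)$. By \S2.2 of that paper, $d$ is compatible with the passage to subfields of $K$, and it is multiplied by $1-\sigma_v^{-1}$ when an unramified place $v$ is moved from $Q$ to $S$. The same is true for $\Theta$.

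Suppose that $G$ has a totally odd character. Then the field fixed by all products $\sigma_v\sigma_{v'}$ with $v,v'\in S_\infty$ is a CM field, and its odd characters are the totally odd characters of $G$. Units lift along surjections of semilocal rings. So there is $y\in R^*$ with $\chi(d)=\chi(y\Theta)$ for all totally odd $\chi$. If there is no such character we put $y=1$.

Any other character $\chi$ is trivial on $G_v$ for some $v\in S_\infty$. Since $\#\Sigma\ge2$, we then have $\chi(\Theta)=0$ by (\cite{tate}, Prop.\ I.3.4), and $\chi(d)=0$ by Lemma \ref{lemma:det} (a). Hence $d=y\Theta$.
\end{proof}

\section{Stickelberger elements modulo the product of the local ideals}
\label{section:div}

\paragraph{\bf The local ideals} We drop the superscript $(k)$ when no confusion can arise.

\begin{lemma}
\label{lemma:local}
Let $p$ be a prime. If $v\in S\cup S_\infty$, or if $k\ge1$ and $v\in S_p$, then $\cJ_{v,p}$ is generated by the elements $g|_K-\chi_p(g)^k$ with $g\in\cG_{F_v}$. Otherwise $\cJ_{v,p}=R$.

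For $v\in S\cup S_\infty$ we have $\cI_{v,p}=\cJ_{v,p}$, unless $k\ge1$ and $v\in S_p$, in which case $\cI_{v,p}=R$. Finally, $\cJ_v=\bZ[G]$ for almost all $v$.
\end{lemma}

\begin{proof}
For $k=0$ or $v\mid\infty$ this is immediate. So let $k\ge1$ and let $v$ be finite. The group $H^0(K_w,\bQ/\bZ(k))$ is then finite. Its $p$-part is cyclic of order $p^a$, where $p^a\bZ_p$ is generated by the numbers $\chi_p(g)^k-1$ with $g\in\cG_{K_w}$, and $G_v$ acts on it through $\chi_p^k$. This gives the generators.

If $v\nmid p$, then $\chi_p$ is unramified at $v$ and maps the Frobenius to $\Norm(v)$, so $\cJ_{v,p}=\cI_{v,p}$ for $v\in S$. If $v\mid p$, then any lift of $\sigma_v-\Norm(v)^k$ of the form $g-\Norm(v)^k$ is a unit of $R$. Finally, $H^0(K_w,\bQ_\ell/\bZ_\ell(k))=0$ for $w\mid\ell$ if $\ell>k+1$ is unramified in $K/\bQ$.
\end{proof}

\paragraph{\bf Twisting} Suppose that $S\supseteq S_p$ and $T\ne\emptyset$. Let $K'\supseteq K(\mu_{p^t})$ be a finite abelian extension of $F$ that is unramified outside $S\cup S_\infty$, with group $G'$. Consider the surjective ring homomorphism
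\[
\tw:\bZ_p[G']\lra(\bZ/p^t\bZ)[G],\qquad g\mapsto\chi_p(g)^{-k}\,g|_K .
\]
The theorem of Deligne and Ribet (\cite{dr}, \S0 and \S8) says that both of the following Stickelberger elements are $p$-integral and that
\begin{equation}
\label{dr}
\tw\big(\Theta_{S,T}(K'/F,0)\big)=\Theta_{S,T}(K/F,-k)\bmod p^t .
\end{equation}
By Lemma \ref{lemma:local}, $\tw$ maps $I(G'_v)$ onto the image of $\cJ_{v,p}^{(k)}$ for every $v\in S\cup S_\infty$.

\medskip
\paragraph{\bf The congruence for one smoothing prime} The following proposition is the main step.

\begin{prop}
\label{prop:one}
Let $k\ge0$, let $p$ be a prime, let $\fq\notin S\cup S_p$ be a finite place and put $\Theta=\Theta_{S,\{\fq\}}(K/F,-k)$.
\medskip

\noi {\rm (a)} If $p$ is odd, then $\Theta\in\cJ_p$.
\medskip

\noi {\rm (b)} Let $p=2$ and put $\fm=2R+I(G)$. Then $\Theta\in\cR_\fq+\cJ_2$ and $\fm\,\Theta\subseteq\cJ_2$. Moreover $\Theta\in\prod_{v\ne\fp}\cJ_{v,2}$ for every $\fp\in S^\dagger\cup S_\infty$.
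\end{prop}

\begin{proof}
In the first three steps $k=0$. Thus $\Sigma=\{v_0,\dots,v_r\}$ with $r\ge1$, and $\cJ_p=\Pi$.
\medskip

\noi {\it Step 1: the regulator.} Let $Q=\{q_1,\dots,q_s\}$ be a set of finite places outside $S$. We order $\Sigma'=\Sigma\cup Q$ as $v_1,\dots,v_r,q_1,\dots,q_s,v_0$. For $u\in E_{\Sigma'}$ let $\gamma_v(u)\in G$ be the product of the $\rec_{v'}(u)$ over all $v'$ preceding $v$. With $\nu_a(X)=(X^a-1)/(X-1)\in\bZ[X^{\pm1}]$ we define $z(u)\in M$, in the manner of Fox derivatives, by
\[
z(u)_v=\gamma_v(u)(\rec_v(u)-1)\quad(v\in\Sigma),\qquad z(u)_q=\gamma_q(u)\,\nu_{\ord_q(u)}(\sigma_q)\quad(q\in Q).
\]
The sum $\theta(z(u))$ telescopes to $\prod_{v\in\Sigma'}\rec_v(u)-1=0$. Hence $z(u)\in Z$. The image of $z(u)$ in $M/IM$ is $((\rec_v(u))_v,(\ord_q(u))_q)$, which is a homomorphism in $u$.

For $\ep_1,\dots,\ep_r\in E_S$ put
\[
\delta=\delta(\ep_1,\dots,\ep_r)=\det\big(\rec_{v_1}(\ep_i)\cdots\rec_{v_j}(\ep_i)-1\big)_{i,j}.
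\]
Subtracting from each column the preceding one shows that $\delta=\det(z(\ep_i)_{v_j})$. We apply Lemma \ref{lemma:det} with $Q=\emptyset$ to the subgroup $G_0\subseteq G$ generated by the $G_v$, $v\in\Sigma$. It shows that $I(G_0)\delta\subseteq\Pi$, and that $\delta\bmod\Pi$ is multilinear and alternating in the $\ep_i$.

Let $v$ be a real place. Since $r\ge1$, the lemma also gives $\delta\in(\sigma_v-1)R$. Hence
\begin{equation}
\label{two}
2\delta=(1-\sigma_v)\delta\in\Pi .
\end{equation}
Therefore $\delta\bmod\Pi$ depends only on $\ep_1\wedge\dots\wedge\ep_r\in\bigwedge^r(E_S/E_S^2)$.
\medskip

\noi {\it Step 2: $\fq$ has residue characteristic $>n+1$.} Take $T=\{\fq\}$, and take $Q$, $P$, $f$ as in section \ref{section:rw}. By Proposition \ref{prop:rw} (c) and Lemma \ref{lemma:det} (a) we have $I\Theta\subseteq\Pi$, and $\Theta\in\prod_{v\ne\fp}\cJ_{v,p}$ for all $\fp\in\Sigma$.

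Since $I(G)$ has no nonzero $G$-invariants, Proposition \ref{prop:rw} (a) gives $P^G=\cE(F)$. As $P$ is free, $N_G$ induces an isomorphism $P/IP\to\cE(F)$. Let $u_1,\dots,u_m$ be a basis of the group of $\Sigma'$-units of $F$ that are $\equiv1\bmod\fq$, and choose $x_i\in P$ with $N_Gx_i=u_i$. The $x_i$ form a basis modulo $I$. Hence $\Det(f(x_1),\dots,f(x_m))\equiv c\,\Theta\bmod\Pi$ for some $c\in\bZ_p^*$. By Proposition \ref{prop:rw} (b) for $H=G$ we have $f(x_i)\equiv z(u_i)\bmod IM$. Now Lemma \ref{lemma:det} (b) yields
\[
c\,\Theta\equiv\Det(z(u_1),\dots,z(u_m))\mod\Pi .
\]

We choose the basis in the form $\ep_1,\dots,\ep_r,\pi_1,\dots,\pi_s$. Here the $\ep_i$ are a basis of the group of $S$-units $\equiv1\bmod\fq$, the element $\pi_j$ is a unit outside $S\cup\{q_1,\dots,q_j\}$, and $m_j=\ord_{q_j}(\pi_j)>0$. The matrix is then block triangular. Up to a sign and an element of $G$, its determinant is $\delta(\ep_1,\dots,\ep_r)\prod_j\nu_{m_j}(\sigma_{q_j})$. The element of $G$ may be omitted, because $I\Theta\subseteq\Pi$.

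The ideals $\prod_jq_j^{a_j}$ with $0\le a_j<m_j$ form a system of representatives of the $S$-ray class group modulo $\fq$. This group surjects onto $\Cl_S$, with kernel of order
\[
i=\#\operatorname{coker}\big(E_S\to(\cO_F/\fq)^*\big).
\]
Moreover $\sigma_\fb\bmod G_0$ depends only on the class of $\fb$ in $\Cl_S$. We obtain
\[
\pm c\,\Theta\equiv i\cdot\Big(\sum_{[\fb]\in\Cl_S}\sigma_\fb\Big)\cdot\delta(\ep_1,\dots,\ep_r)\mod\Pi .
\]
By \eqref{two} it follows that $2\Theta\in\Pi$. This proves (a), and for $p=2$ it shows that $\fm\Theta\subseteq\Pi$ and that $\pm c$ may be omitted.

The number $i$ is even if and only if all $S$-units are squares modulo $\fq$. In that case $\Theta\equiv0=\cR_\fq$. Suppose that $i$ is odd. The group $E_S/\langle\ep_1,\dots,\ep_r\rangle$ is cyclic of even order. So the $\ep_i$ form a basis of a hyperplane in $E_S/E_S^2$, which must be the kernel of the residue symbol. By the last sentence of Step 1 we get $\Theta\equiv\cR_\fq$, for any choice of a basis of this kernel.
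\medskip

\noi {\it Step 3: arbitrary $\fq$.} For $t\ge1$ choose a place $\fq_t\notin S\cup S_p$ of residue characteristic $>n+1$ that has the same Frobenius as $\fq$ in $K(\mu_{p^t})$ if $p$ is odd, and in $K(\mu_{2^t},\sqrt{E_S})$ if $p=2$. Then $\Theta_{S,\{\fq_t\}}(K/F,0)$ converges to $\Theta$ in $\bQ_p[G]$. For $p=2$ we also have $\cR_{\fq_t}=\cR_\fq$. All the assertions are closed conditions, so they pass to the limit.
\medskip

\noi {\it Step 4: $k\ge1$.} Replacing $S$ by $S\cup S_p$ multiplies $\Theta$ by an element of $1+pR$. It changes neither the ideals $\cJ_{v,p}$ nor, for $p=2$, the set $S^\dagger$ and the element $\cR_\fq$. So we may assume that $S\supseteq S_p$. Apply the case $k=0$ to $K'=K(\mu_{p^t})$, and then apply $\tw$. For $p=2$ the map $\tw$ sends $\cR_\fq^{(0)}$ to $\cR_\fq^{(k)}$, and it sends $2\bZ_2[G']+I(G')$ onto the image of $\fm$. By \eqref{dr} we obtain the assertions modulo $p^t$ for every $t$. They follow because ideals of $R$ are closed.
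\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
It suffices to argue in $\bQ_p[G]$ for each prime $p$. Let $p$ be odd. If $T$ contains a place not above $p$, then $\Theta\in\cJ_p$ by Proposition \ref{prop:one} (a). If it does not, then $H^0(K,\bQ_p/\bZ_p(k+1))=0$ by (H). In this case \v{C}ebotarev's theorem provides a place $\fq\notin S\cup S_p$ that splits completely in $K$ and satisfies $1-\Norm(\fq)^{k+1}\in\bZ_p^*$. Hence already $\Theta_{S,\emptyset}(K/F,-k)$ lies in $\cJ_p$.

Let $p=2$, and let $\fq\in T$ be a place not above $2$. Then $\Theta$ is the product of $\Theta_{S,\{\fq\}}(K/F,-k)$ and the factors $1-\Norm(v)^{k+1}\sigma_v^{-1}$ for $v\in T\setminus\{\fq\}$. Such a factor lies in $1+\fm$ if $v\mid2$, and in $\fm$ otherwise. All assertions now follow from Proposition \ref{prop:one} (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For odd $p$ we have $\Theta\in\cJ_p\subseteq\prod_{v\in S\cup S_\infty}\cI_{v,p}$. For $p=2$ apply Theorem \ref{thm:B} (a) with $\fp\in S_2$. This gives $\Theta\in\prod_{v\in S\cup S_\infty,\,v\ne\fp}\cI_{v,2}$. Either $\fp\notin S$, or $\cI_{\fp,2}$ is the unit ideal by Lemma \ref{lemma:local}. In both cases the last product is the full one.
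\end{proof}

\section{Optimality}
\label{section:opt}

\paragraph{\bf Non-vanishing of the regulator} We denote the quadratic Hilbert symbol by $(\ ,\ )_v$.

\begin{proof}[Proof of Theorem \ref{thm:C} (a)]
Let $X\supseteq S_2\cup S_\infty$ be a finite set of places with $\Cl_X=1$, and put $W=\prod_{v\in X}F_v^*/F_v^{*2}$. By class field theory the group $E_X/E_X^2$, which has dimension $\#X$, injects into $W$. By \v{C}ebotarev's theorem every class in $W$ contains a prime element of the ring of $X$-integers. Choose a non-square $d_v\in F_v^*$ for each $v\in X$, and consider the surjection
\[
\Phi:W\lra\{\pm1\}^X,\qquad a\mapsto((a_v,d_v)_v)_{v\in X}.
\]

We claim that $X$ and $(d_v)$ can be chosen so that $\Phi$ is bijective on $E_X/E_X^2$. Suppose that $x\ne1$ in $E_X/E_X^2$ lies in the kernel. Then $\Phi^{-1}(\Phi(E_X))$ and $\{a\mid\prod_{v\in X}(x,a_v)_v=1\}$ are proper subgroups of $W$, so they do not cover $W$. Choose a prime element $\pi$ outside both, and let $q\notin X$ be the corresponding place. The product formula gives $(x,\pi)_q=-1$. We add $q$ to $X$ and put $d_q=\pi$. Because of $x$ and $\pi$, the dimension of $\Phi(E_X)$ grows by two, while $\#X$ grows by one. The claim follows by repeating this step.

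Now let $d$ be a prime element in the class $(d_v)_v$, and let $v_0\notin X$ be the corresponding place. Put $K=F(\sqrt{(-1)^kd})$ and $S\cup S_\infty=X\cup\{v_0\}$. Then $S^\dagger=S$ and $X=\{v_1,\dots,v_r\}$. Let $T=\{\fq\}$, where all elements of $E_X$ are squares modulo $\fq$ but $d$ is not, and where the residue characteristic of $\fq$ is so large that (H) holds. In \eqref{reg} we may then take for the $\ep_i$ a basis of $E_X/E_X^2$, and the sum over $\fb$ is $1$.

Let $\xi:\bZ_2[G]\to\bZ_2$ be given by the nontrivial character. For $x\in F_v^*$ we have
\[
\xi(\rho_v(x))\equiv(x,-1)_v^k\,(x,(-1)^kd)_v=(x,d)_v\mod4 .
\]
So $\xi$ maps the matrix in \eqref{reg} to $(2c_{ij})$, where $(-1)^{c_{ij}}=\prod_{h\le j}(\ep_i,d)_{v_h}$. By the claim $\det(c_{ij})$ is odd. Thus $\xi(\cR_\fq)\in2^r\bZ_2^*$, whereas $\xi(\cJ_2)\subseteq2^{r+1}\bZ_2$ by Lemma \ref{lemma:local}. We conclude by Theorem \ref{thm:B} (c).
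\end{proof}

\paragraph{\bf Extensions with independent decomposition groups} The next lemma is a variant of Chevalley's theorem on congruence subgroups \cite{chevalley}. Auxiliary ramified places that do not split in a given field are also used in horizontal Iwasawa theory; compare \cite{kumar}.

\begin{lemma}
\label{lemma:gw}
Let $X\supseteq S_\infty$ be a finite set of places, and for $v\in X$ let $L_v/F_v$ be a finite abelian extension of exponent dividing $e$. There is a finite abelian extension $K_1/F$ with completions $L_v$ such that $\prod_{v\in X}\Gal(L_v/F_v)\to\Gal(K_1/F)$ is injective.

Let moreover $F'/F$ be a Galois extension whose degree has a prime factor not dividing $2e\,\varphi(2e)$. Then we can arrange that no place outside $X$ that ramifies in $K_1$ splits completely in $F'$.
\end{lemma}

\begin{proof}
By the Grunwald--Wang theorem (\cite{at}, Ch.\ X), an element of $F^*$ that is a $2e$-th power in almost all completions is an $e$-th power. So for each class $x\in E_X/E_X^{2e}$ outside $E_X^e/E_X^{2e}$ we can choose a place $q_x\notin X$, prime to $2e$, modulo which $x$ is not a $2e$-th power. This property depends only on the Frobenius class of $q_x$ in $\Omega=F(\mu_{2e},E_X^{1/2e})$. If $F'$ is given, then $F'\not\subseteq\Omega$ for reasons of degree. In that case we can therefore choose $q_x$ so that it does not split completely in $F'$.

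Let $N_v\supseteq F_v^{*e}$ be the norm group of $L_v$ for $v\in X$. Let $N_v$ be the group of principal units if $v$ is one of the $q_x$, and the group of units for all other $v$. Let $K_1$ be the class field of $F^*\prod_vN_v$. An $X$-unit that is $\equiv1$ modulo all $q_x$ is an $e$-th power, so it lies in $N_v$ for all $v\in X$. This says that $\prod_{v\in X}F_v^*/N_v\to\Gal(K_1/F)$ is injective.
\end{proof}

\paragraph{\bf Auxiliary places} Fix a prime $p$, and a prime $\ell\nmid2p(p-1)$ modulo which $p$ has odd order. There are infinitely many such $\ell$, since the numbers $(p^t-1)/(p-1)$, for $t$ an odd prime, are pairwise coprime. Let $\psi:\cG_F\to\overline\bF_p^{\,*}$ be a character of finite order divisible by $\ell$. Let $F'$ be the fixed field of its kernel, let $\Gamma=\Gal(F'/F)$, and let $\bF\ne\bF_p$ be the field generated by the values of $\psi$. A place of $F$ will be called {\it split} if it splits completely in $F'$.

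For a $\Gamma$-module $A$ put $A_\psi=A\otimes_{\bZ[\Gamma],\psi}\bF$. Since $p\nmid\#\Gamma$, this is an isotypic component of $A/pA$. Put $\cH=(F'^*)_\psi$. For a split place $v$ we fix an embedding $\iota_v:F'\to F_v$ over $F$. It identifies $((F'\otimes_FF_v)^*)_\psi$ with $W_v=F_v^*\otimes\bF$, and the localization map becomes
\[
\loc_v:\cH\lra W_v,\qquad u\mapsto\sum_{\tau\in\Gamma}\iota_v(\tau^{-1}u)\otimes\psi(\tau).
\]
If $v$ is finite, the valuation gives $\bF$-linear forms $\ord_v$ on $W_v$ and on $\cH$.

In the following $B$ denotes a finite set of split places that contains all split archimedean places. We put
\[
\cH_B=\{x\in\cH\mid\ord_q(x)=0\text{ for all split }q\notin B\}.
\]
Suppose that $B$ is the set of split places in a finite set $X\supseteq S_\infty$ for which the $X$-class group of $F'$ is trivial. Let $E_X(F')$ be the group of $X$-units of $F'$. Then
\begin{equation}
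\label{dim}
\cH_B=E_X(F')_\psi\qquad\text{and}\qquad\dim_\bF\cH_B=\#B .
\end{equation}
Indeed, $F'^*/E_X(F')$ is the free abelian group on the places not above $X$, and the places above $v$ contribute to its $\psi$-part only if $v$ is split. This gives the first equality. The second follows from the equivariant form of Dirichlet's unit theorem, as $\psi\ne1$ and $\mu(F')_\psi=0$. In particular every $\cH_B$ is finite.

\begin{lemma}
\label{lemma:ceb}
Let $U\subseteq\cH_B$ be a subspace, let $\phi:U\to\bF$ be a linear form and let $a\in\bigoplus_{v\in B}W_v$. There are a split finite place $q\notin B$ and an element $y\in\cH_{B\cup\{q\}}$ such that
\[
\ker(\loc_q|_U)=\ker\phi,\qquad\ord_q(y)\ne0,\qquad\loc_v(y)=a_v\quad\text{for all }v\in B.
\]
\end{lemma}

\begin{proof}
Let $C$ be the cokernel of
\[
\cH\lra\bigoplus_{v\in B}W_v\oplus\bigoplus_{q\notin B\text{ split}}\bF .
\]
It is the $\psi$-part of the quotient of the idele class group of $F'$ by the local units, and the archimedean components, at the places not above $B$. Hence $C=\Gal(\Omega_1/F')$ for a finite Galois extension $\Omega_1/F$. Put $F''=F'(\mu_p)$. We view $U$ as a subgroup of $F'^*/F'^{*p}$ and put $\Omega_2=F''(U^{1/p})$. Since $p\nmid[F'':F']$, we have $\Gal(\Omega_1F''/F'')=C$ and $\Gal(\Omega_2/F'')=\Hom(U,\mu_p)$.

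Over $\overline\bF_p$ the group $\Gal(F''/F)$ acts on these two modules through characters of the form $\psi^{p^i}$ and $\omega\psi^{-p^j}$ respectively, where $\omega=\chi_p\bmod p$. An equality between two such characters would give $\ell\mid p^i+p^j$. This is impossible, because $p$ has odd order modulo $\ell$. So $\Omega_1F''$ and $\Omega_2$ are linearly disjoint over $F''$.

Fix a generator $\zeta$ of $\mu_p$. By \v{C}ebotarev's theorem there is a prime of $F''$, lying above a place $q\notin B\cup S_p$ that splits completely in $F''$, whose Frobenius is the class of $-a$ in $C$ and the map $x\mapsto\zeta^{\Tr_{\bF/\bF_p}\phi(x)}$ in $\Hom(U,\mu_p)$. Let $w$ be the prime of $F'$ below it. The first condition says that the sum of $a$ and the class of $w$, which is a nonzero element of the summand at $q$, is the image of some $y\in\cH$.

By the second condition, $x\in U$ is a $p$-th power at $w$ if and only if $\Tr\phi(x)=0$. Now $\loc_q(x)=0$ means that all conjugates $\psi(\tau)x$ are $p$-th powers at $w$. Since $\psi(\Gamma)$ spans $\bF$ over $\bF_p$, this is equivalent to $\phi(x)=0$.
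\end{proof}

\begin{lemma}
\label{lemma:selmer}
Let $a_v\in W_v$ be given for $v\in B$. There are a finite set $Y$ of split places, disjoint from $B$, and linear forms $\lambda_q:W_q\to\bF$ for $q\in Y$, such that
\[
U=\{x\in\cH_{B\cup Y}\mid\lambda_q(\loc_q(x))=0\text{ for all }q\in Y\}
\]
has a basis $(y_v)_{v\in B}$ with $\loc_v(y_v)=a_v$ and $\loc_{v'}(y_v)=0$ for $v'\in B\setminus\{v\}$.
\end{lemma}

\begin{proof}
By \eqref{dim} we can enlarge $B$ to a set $B_0=\{v_1,\dots,v_b\}$ such that $U_0=\cH_{B_0}$ has a basis $x_1,\dots,x_b$. For $v\in B_0\setminus B$ let $a_v$ be the class of a uniformizer. We construct inductively places $q_j$, forms $\lambda_{q_j}$ and elements $y_j$ with the following properties. Put $B_j=B_0\cup\{q_1,\dots,q_j\}$. Then the space
\[
U_j=\{x\in\cH_{B_j}\mid\lambda_{q_i}(\loc_{q_i}(x))=0\text{ for }i\le j\}
\]
has the basis $y_1,\dots,y_j,x_{j+1},\dots,x_b$. Moreover $\loc_{v_j}(y_j)=a_{v_j}$, and $\loc_v(y_j)=0$ for all other $v\in B_{j-1}$.

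Suppose that $U_{j-1}$ has been constructed. Apply Lemma \ref{lemma:ceb} to $B_{j-1}$ and $U_{j-1}$, with $\phi$ the coefficient of $x_j$ and with the local components just prescribed. This gives $q_j$ and $y_j$. The elements of $\cH_{B_j}$ that satisfy the conditions at $q_1,\dots,q_{j-1}$ form the space $U_{j-1}\oplus\bF y_j$. The vector $\loc_{q_j}(x_j)$ is nonzero and is killed by $\ord_{q_j}$, so it is linearly independent of $\loc_{q_j}(y_j)$. Choose $\lambda_{q_j}$ to be $1$ on the first vector and $0$ on the second. The other basis vectors of $U_{j-1}$ are killed by $\loc_{q_j}$. Hence $U_j$ has the required basis.

Finally put $Y=\{q_1,\dots,q_b\}$. Then $U$ is the subspace of $U_b$ on which $\ord_v$ vanishes for all $v\in B_0\setminus B$. It is spanned by the $y_j$ with $v_j\in B$.
\end{proof}

\paragraph{\bf The local ideals are best possible} We use the notation $V$, $L_v$, $D$, $\fj$ of the introduction.

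\begin{prop}
\label{prop:opt}
Let $k=0$ and $V\supseteq S_p\cup S_\infty$. Let $\fa\subseteq\bZ_p[D]$ be an ideal that does not contain $\fj_p$. Then there is a globalization $(K,S,T)$ such that $D\to G$ is injective and $\Theta_{S,T}(K/F,0)\notin\fa\,\bZ_p[G]$.
\end{prop}

\begin{proof}
{\it Step 1: the choice of $K$, $S$ and $T$.} The module $\fj_p/(\fa\cap\fj_p)$ has a simple quotient. So there are a character $\eta:D\to\overline\bF_p^{\,*}$ and a nonzero $\bZ_p[D]$-linear map $\lambda:\fj_p\to\bF_p(\eta)$ that kills $\fa\cap\fj_p$. Here $\bF_p(\eta)$ is the field generated by the values of $\eta$, on which $D$ acts through $\eta$.

Put $e=p\cdot\#D$, choose $\ell$ as above with $\ell\nmid2e\,\varphi(2e)$, and choose a place $v_0\notin V$. Apply the first part of Lemma \ref{lemma:gw} to $V\cup\{v_0\}$, with the unramified extension of degree $\ell$ at $v_0$. Since $\overline\bF_p^{\,*}$ is divisible, we obtain a character $\psi$ of $\cG_F$ whose component at each $v\in V$ is $\eta|_{D_v}$, and whose component at $v_0$ has order $\ell$. We use the notation of the previous paragraph for this $\psi$.

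The set of split places in $V$ is $B=\{v\in V\mid\eta(D_v)=1\}$. As $\fj=\bigotimes_{v\in V}\Delta D_v$, we have
\[
\fj_p\otimes_{\bZ_p[D],\eta}\bF=\bigotimes_{v\in B}(D_v\otimes\bF).
\]
Here the factors for $v\notin B$ have been identified with $\bF$ by means of $\eta$. We regard $\lambda$ as a nonzero linear form on this space, and choose $a_v\in W_v$ such that
\begin{equation}
\label{nonzero}
\lambda\Big(\bigotimes_{v\in B}\rec_v(a_v)\Big)\ne0 .
\end{equation}

Let $Y$, $\lambda_q$, $U$ and $y_v$ be as in Lemma \ref{lemma:selmer}. For $q\in Y$ let $L_q$ be the maximal abelian extension of $F_q$ of exponent $p$. Let $K_1$ be given by Lemma \ref{lemma:gw} for $X=V\cup Y$ and $F'$, and put $K=K_1F'$. The field $K$ still has the completions $L_v$ for $v\in X$, and $\prod_{v\in X}G_v\to G$ is injective.

Let $S$ consist of $v_0$, the finite places in $X$ and the finite places ramified in $K$. The set of split places in $\Sigma=S\cup S_\infty$ is then exactly $B\cup Y$. Let $T$ consist of two places $\fq\notin S$ of different residue characteristics $>n+1$ such that $\psi(\sigma_\fq)\notin\bF_p$.
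\medskip

\noi {\it Step 2: a linear form.} Put $\Pi_X=\prod_{v\in X}I(G_v)$, and regard $\bF$ as an $R$-algebra through $\psi$. Since $R$ is free over $\bZ_p[\prod_{v\in X}G_v]$, we have
\[
\Pi_X\otimes_R\bF=\bigotimes_{v\in B}(D_v\otimes\bF)\otimes\bigotimes_{q\in Y}W_q ,
\]
where $G_q\otimes\bF$ has been identified with $W_q$ by means of $\rec_q$. Thus $\lambda$ and the $\lambda_q$ define an $R$-linear map $\Lambda:\Pi_X\to\bF$.

The ideal $\fj_Y=\bigotimes_{q\in Y}\Delta G_q$ is a direct summand of the abelian group $\bZ[\prod_{q\in Y}G_q]$. Together with the freeness just mentioned, this gives $\fa R\cap\Pi_X=(\fa\cap\fj_p)\fj_YR$. Hence $\Lambda$ kills $\fa R\cap\Pi_X$.

Take $Q$, $P$, $f$ as in section \ref{section:rw}, with the places $w$ chosen compatibly with the $\iota_v$. For a basis $(b_i)$ of $P$ put
\[
d=\det\big(f_v(b_i)\big)_{1\le i\le m,\ v\in\Sigma'\setminus\{v_0\}}\in\Pi_X .
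\]
By Proposition \ref{prop:rw} (c) it suffices to show that $\Lambda(d)\ne0$.

Put $\overline P=P\otimes_R\bF$. For $v\in B\cup Y$ the map $f_v$ induces a map $\bar f_v:\overline P\to I(G_v)\otimes_R\bF=G_v\otimes\bF$. For the $m-\#B$ places $v\in\Sigma'\setminus(B\cup\{v_0\})$ we define linear forms $\alpha_v$ on $\overline P$ by $\alpha_v=\lambda_v\circ\bar f_v$ if $v\in Y$, and by $\alpha_v=\psi\circ f_v$ otherwise. Expanding the determinant, we see that $\Lambda(d)$ is the value, on a basis of $\overline P$, of the antisymmetrization of the multilinear form
\begin{equation}
\label{form}
(x_v)_{v\ne v_0}\longmapsto\lambda\Big(\bigotimes_{v\in B}\bar f_v(x_v)\Big)\prod_{v\notin B\cup\{v_0\}}\alpha_v(x_v).
\end{equation}

\noi {\it Step 3: the common kernel of the $\alpha_v$.} Let $B'$ be the set of split places in $\Sigma'$. Let $v\ne v_0$ be a place in $\Sigma'\setminus B'$; note that $\psi(\theta_v)\neq 0$. There is $\beta\in I(G_v)I(G_{v_0})$ with $\psi(\beta)\ne0$. By Proposition \ref{prop:rw} (a), some element of $P$ has image $\beta$ at $v$, $-\beta$ at $v_0$ and $0$ elsewhere. So the forms $\alpha_v$ for these $v$ are linearly independent. Their common kernel $\overline P_0$ therefore has dimension $\#B'$.

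Put $H=\Gal(K/F')$. The map $N_H$ identifies $P/I(H)P$ with $P^H$. By Proposition \ref{prop:rw} (a), the quotient $P^H/\cE(F')$ is torsion free. This gives an embedding $\cE(F')_\psi\subseteq\overline P$. If $N_Hx\in\cE(F')$, then $N_H\theta_vf_v(x)=0$, that is, $\theta_vf_v(x)\in I(H)$. Hence $\cE(F')_\psi\subseteq\overline P_0$.

The quotient $(E_{\Sigma'}(F')\otimes\bZ_p)/\cE(F')$ is killed by $\prod_{\fq\in T}(\sigma_\fq-\Norm(\fq))$, and $\psi$ does not vanish on this element. Hence $\cE(F')_\psi=E_{\Sigma'}(F')_\psi$. By \eqref{dim} and a comparison of dimensions we conclude that $\overline P_0=\cH_{B'}$.

On this space Proposition \ref{prop:rw} (b) shows that $\bar f_v=\rec_v\circ\loc_v$ for $v\in B\cup Y$, and that $\alpha_q=\ord_q$ for split $q\in Q$. So the common kernel of all the $\alpha_v$ is the space $U$ of Lemma \ref{lemma:selmer}. It has dimension $\#B$, and hence the $\alpha_v$ are linearly independent. Complete $(y_v)_{v\in B}$ to a basis of $\overline P$ by vectors dual to the $\alpha_v$. On this basis only one term of the antisymmetrization of \eqref{form} is nonzero, namely the expression \eqref{nonzero}. Hence $\Lambda(d)\ne0$.
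\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C} (b)]
For a globalization we have $\cJ^{(k)}\subseteq\fj\,\bZ[G]$. So the condition $\fa\supseteq\fj$ is sufficient by Theorem \ref{thm:B} (b). Conversely, suppose that $\fj\not\subseteq\fa$. Then $\fj_p\not\subseteq\fa_p$ for some prime $p$.

We may assume that $V\supseteq S_p\cup S_\infty$. Indeed, add a missing place $v$ to $V$, together with a quadratic extension $L_v$ with group $\{1,g\}$, and replace $\fa$ by the ideal that it generates. The new ideal $\fj_p$ contains $(g-c)$ times the old one, for some $c\in\bZ_p$. Comparing the coefficients of $g$ shows that it is still not contained in $\fa_p$.

Choose $t$ with $\fj_p\not\subseteq\fa_p+p^t\bZ_p[D]$. Put $L'_v=L_v(\mu_{p^t})$. Let $D'$ and $\fj'$ be the group and the ideal attached to $(L'_v)_{v\in V}$ and to $k=0$. The formula defining $\tw$, applied to each factor, gives a surjection $\bZ_p[D']\to(\bZ/p^t\bZ)[D]$. It maps $\fj'_p$ onto the image of $\fj_p$. So the preimage $\fa'$ of the image of $\fa_p$ does not contain $\fj'_p$.

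By Proposition \ref{prop:opt} there is a globalization $(K',S,T)$ of $(L'_v)_{v\in V}$, with group $G'\supseteq D'$, such that
\[
\Theta_{S,T}(K'/F,0)\notin\fa'\,\bZ_p[G'].
\]
All this remains true for $K'(\mu_{p^t})$, so we may assume that $\mu_{p^t}\subseteq K'$. Let $K$ be the fixed field of $C=\ker(D'\to D)$. Then $(K,S,T)$ is a globalization of $(L_v)_{v\in V}$. The kernel of $\tw:\bZ_p[G']\to(\bZ/p^t\bZ)[G]$ is generated by $p^t$ and the elements $g-\chi_p(g)^{-k}$ with $g\in C$, and these lie in $\fa'$. Hence $\fa'\,\bZ_p[G']$ is the full preimage of $\fa\cdot(\bZ/p^t\bZ)[G]$. By \eqref{dr} we conclude that $\Theta_{S,T}(K/F,-k)\notin\fa\,\bZ[G]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{at} E.\ Artin, J.\ Tate, {\it Class field theory}. Benjamin, New York, 1968.

\bibitem{burns} D.\ Burns, {\it Congruences between derivatives of abelian $L$-functions at $s=0$}. Invent.\ Math.\ 169 (2007), 451--499.

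\bibitem{bks} D.\ Burns, M.\ Kurihara, T.\ Sano, {\it On zeta elements for $\mathbb G_m$}. Doc.\ Math.\ 21 (2016), 555--626.

\bibitem{chen} X.\ Chen, {\it Special values of zeta functions, higher Fitting ideals and the Birch--Tate formula for tori}. arXiv:2612.06070.

\bibitem{chevalley} C.\ Chevalley, {\it Deux th\'eor\`emes d'arithm\'etique}. J.\ Math.\ Soc.\ Japan 3 (1951), 36--44.

\bibitem{dks} S.\ Dasgupta, M.\ Kakde, J.\ Silliman, {\it On the minus part of the equivariant Tamagawa number conjecture for an abelian CM extension of a totally real field}. arXiv:2312.09849.

\bibitem{dksw} S.\ Dasgupta, M.\ Kakde, J.\ Silliman, J.\ Wang, {\it The Brumer--Stark conjecture over $\bZ$}. arXiv:2310.16399.

\bibitem{ds} S.\ Dasgupta, M.\ Spie{\ss}, {\it Partial zeta values, Gross's tower of fields conjecture, and Gross--Stark units}. J.\ Eur.\ Math.\ Soc.\ 20 (2018), 2643--2683.

\bibitem{dr} P.\ Deligne, K.\ Ribet, {\it Values of abelian $L$-functions at negative integers over totally real fields}. Invent.\ Math.\ 59 (1980), 227--286.

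\bibitem{gs} A.\ Galanakis, M.\ Spie{\ss}, {\it Adelic Eisenstein classes and divisibility properties of Stickelberger elements}. arXiv preprint, February 2024.

\bibitem{gross} B.\ Gross, {\it On the values of abelian $L$-functions at $s=0$}. J.\ Fac.\ Sci.\ Univ.\ Tokyo Sect.\ IA Math.\ 35 (1988), 177--197.

\bibitem{hirose} M.\ Hirose, {\it A proof of the refined class number formula of Gross}. Tunis.\ J.\ Math.\ 5 (2023), 73--123. We quote the numbering of arXiv:1608.04718.

\bibitem{jn} H.\ Johnston, A.\ Nickel, {\it An unconditional proof of the abelian equivariant Iwasawa main conjecture and applications}. arXiv:2010.03186.

\bibitem{kumar} A.\ Kumar, {\it Horizontal Iwasawa theory and applications}. arXiv:2612.08228.

\bibitem{mr} B.\ Mazur, K.\ Rubin, {\it Kolyvagin systems}. Mem.\ Amer.\ Math.\ Soc.\ 168 (2004), no.\ 799.

\bibitem{rw} J.\ Ritter, A.\ Weiss, {\it A Tate sequence for global units}. Compositio Math.\ 102 (1996), 147--178.

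\bibitem{rubin} K.\ Rubin, {\it The main conjecture}. Appendix to S.\ Lang, Cyclotomic fields I and II, Springer, 1990.

\bibitem{tate} J.\ Tate, {\it Les conjectures de Stark sur les fonctions $L$ d'Artin en $s=0$}. Progr.\ Math.\ 47, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
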